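\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{A short proof of the Dodson--Sandstede theorems\\ on spiral-wave spectra with vanishing diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dodson and Sandstede showed that the dispersion curves of a spiral wave end in cusps when one of two species does not diffuse, and that these curves are discontinuous in the limit of vanishing diffusion. We derive both theorems from a single contraction mapping that is uniform in the diffusion coefficient, including zero. The tools are Fourier series and Banach's fixed point theorem. The same argument extends the second theorem to a non-constant coefficient, a case they left open.
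\end{abstract}

\section{The theorems}

Fix $\omega,\kappa>0$, $\bar g\in\mathbb R$, and real $2\pi/\kappa$-periodic functions $f_1,f_2,g_1$ of class $C^4$. The essential spectrum of a spiral wave in a reaction--diffusion system with diffusion matrix $\operatorname{diag}(1,\delta)$ is described by the eigenvalue problem
\begin{equation}\label{evp}
\begin{aligned}
\lambda u&=u''+\Big(\frac{2i}{\alpha}+\omega\Big)u'-\frac1{\alpha^2}u+f_1u+f_2v,\\
\lambda v&=\delta v''+\Big(\frac{2i\delta}{\alpha}+\omega\Big)v'-\frac{\delta}{\alpha^2}v+\bar g v+g_1u,
\end{aligned}
\end{equation}
where $\alpha$ is real and $i/\alpha$ is the spatial Floquet exponent; see \cite{DS}. We call $\lambda$ an \emph{eigenvalue} if \eqref{evp} has a nontrivial $2\pi/\kappa$-periodic solution. When $\alpha=\delta=0$, the first equation is read as $u=0$, as in \cite{DS}. Write $\mean{w}$ for the mean of $w$ over a period, and put
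\[
\lambda_2=\mean{f_2g_1},\qquad \lambda_3=\mean{f_2'g_1},\qquad
\Lambda_{R,h}=\{\lambda\in\mathbb C:\ |\Re\lambda|<R,\ |\Im\lambda|\le h\}.
\]
The main results of Dodson and Sandstede \cite[Theorems 1 and 2]{DS} are the following. In both, fix $R>|\bar g|$ and $0<h<\omega\kappa$.

\begin{theorem}\label{t1}
Let $\delta=0$. There are $\alpha_0>0$ and a continuous function $\lambda_0^*:[-\alpha_0,\alpha_0]\to\Lambda_{R,h}$ such that, for $|\alpha|\le\alpha_0$, a point $\lambda\in\Lambda_{R,h}$ is an eigenvalue of \eqref{evp} if and only if $\lambda=\lambda_0^*(\alpha)$. Moreover,
\[
\lambda_0^*(\alpha)=\bar g+\lambda_2\alpha^2+2i\lambda_3\alpha^3+O(\alpha^4).
\]
\end{theorem}

This expansion describes the cusp at $\bar g$, which is nondegenerate when $\lambda_2\lambda_3\neq0$.

\begin{theorem}\label{t2}
There are $s_0,\delta_0>0$ such that, for $|s|\le s_0$, $0<\delta\le\delta_0$ and
$\alpha=\frac12\big(s+\sqrt{s^2+4\sqrt\delta}\,\big)$, problem \eqref{evp} has an eigenvalue $\lambda^*(s,\delta)$ satisfying, uniformly in $s$,
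\[
\lambda^*(s,\delta)=
\begin{cases}
\lambda_0^*(s)+O(\sqrt\delta), & s\ge0,\\
\bar g-s^2+O(\sqrt\delta), & s\le0.
\end{cases}
\]
No other eigenvalue lies in $\Lambda_{R,h}$.
\end{theorem}

The printed statements in \cite{DS} allow any $R>0$, take $h=\frac12$, and have $\frac{s^2}{\omega}(1+O(\delta^{1/4}))$ in place of $s^2$. Their Theorem 1 tacitly requires $R>|\bar g|$ and $\omega\kappa>\frac12$, and the factor $1/\omega$ is a misprint. Section~\ref{s:comp} shows that these corrections are forced, so nothing has been weakened.

\paragraph{Previous work.}
The only earlier proof I know is the original one \cite[\S4]{DS}. It builds periodic solution operators from spatial eigenvalues and spectral projections, expands them by repeated integration by parts, and solves for $u$ and then for $v$ by two Neumann series. It then imposes periodicity with the implicit function theorem. The case $\delta>0$ needs a further construction, with center and stable projections and a third Neumann series. In all, it uses five lemmas and two propositions before the proof of Theorem~\ref{t2} begins. Related high-frequency expansions for the FitzHugh--Nagumo system appear in \cite{ACRS,AR}, where they serve to bound resolvents and semigroups.

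\paragraph{What is new.}
The contribution is the proof. We normalize the \emph{mean} of $v$. This makes both $\lambda$ and $v$ explicit functions of $u$, and the whole problem becomes one fixed point equation for $u$. In Fourier variables, the terms containing $\delta$ have real symbols, while $\omega v'$ has an imaginary symbol. They cannot cancel, so the singular perturbation needs no separate treatment. The expansion is read off by substituting the equation for $u$ into itself once. As by-products we obtain a Lipschitz estimate in both parameters (Theorem~A(c)) and an extension that was expected but not proved in \cite[\S7]{DS} (Proposition~B).

No result of \cite{DS} is used, but we borrow three ideas from it: the parameter $\delta/\alpha^2$, the parametrization by $s$, and the form of the bounds \eqref{P} below, which parallel its Lemma~4.3. Splitting off a dominant Fourier mode is the classical Lyapunov--Schmidt method; see \cite{P} for its use on Hill's operator, following Kappeler and Mityagin.

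\section{One statement that implies both theorems}

Put $b=\delta/\alpha^2$ (with $b=0$ when $\delta=0$) and $\mu=\lambda-\bar g+b$. Then \eqref{evp} becomes
\begin{align}
P_\alpha u:=u-2i\alpha u'-\alpha^2(u''+\omega u')&=\alpha^2\big[(f_1-\lambda)u+f_2v\big],\label{u}\\
\mu v-b(\alpha^2v''+2i\alpha v')-\omega v'&=g_1u.\label{v}
\end{align}
We regard $\alpha$ and $b$ as independent parameters and allow either to vanish.

\begin{thmA}
Fix $R,M>0$ and $0<h<\omega\kappa$. There are $\alpha_0\in(0,1]$, $C>0$ and a function $\mu_*:[-\alpha_0,\alpha_0]\times[0,M]\to\mathbb C$ with the following properties.
\begin{enumerate}
\item[(a)] The number $\lambda_*(\alpha,b)=\bar g-b+\mu_*(\alpha,b)$ is an eigenvalue of \eqref{u}--\eqref{v}, and no other eigenvalue lies in $\Lambda_{R,h}$.
\item[(b)] $|\mu_*(\alpha,b)-\lambda_2\alpha^2-2i\lambda_3\alpha^3|\le C\alpha^4$.
\item[(c)] $|\mu_*(\alpha,b)-\mu_*(\tilde\alpha,\tilde b)|\le C(|\alpha|+|\tilde\alpha|)\big(|\alpha-\tilde\alpha|+|b-\tilde b|\big)$.
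\end{enumerate}
\end{thmA}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take $\lambda_0^*(\alpha)=\lambda_*(\alpha,0)$. This function is continuous by (c) and has the stated expansion by (b). In particular it takes values in $\Lambda_{R,h}$ once $\alpha_0$ is small. Now apply (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $M=1$ and $s_0+\delta_0^{1/4}\le\alpha_0$, and put $\beta=\alpha-s$. Then $0<\alpha,\beta\le\alpha_0$ and $\alpha\beta=\sqrt\delta$, so $b=\beta^2\le1$. Set $\lambda^*(s,\delta)=\lambda_*(\alpha,\beta^2)$. By (a), only the asymptotics remain to be checked.

If $s\ge0$, then $s,\beta\le\alpha$, and (c) gives
\[
|\lambda^*(s,\delta)-\lambda_0^*(s)|\le\beta^2+2C\alpha(\beta+\beta^2)\le(1+4C)\sqrt\delta .
\]
If $s\le0$, then $\alpha^2\le\alpha\beta=\sqrt\delta$ and $\beta^2=s^2+2\sqrt\delta-\alpha^2$. So (b) gives
\[
\lambda^*(s,\delta)=\bar g-\beta^2+O(\alpha^2)=\bar g-s^2+O(\sqrt\delta).\qedhere
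\]
\end{proof}

\section{Proof of Theorem A}

For $w=\sum_{k\in\kappa\mathbb Z}w_ke^{ikx}$, let $\|w\|_j^2=\sum_k(1+k^2)^j|w_k|^2$ define the norm of the periodic Sobolev space $H^j$. We have $|\mean w|\le\|w\|_0$ and $H^{j+1}\subset C^j$. By the Leibniz rule, multiplication by $f_1$, $f_2$ or $g_1$ is bounded on $H^j$ for $j=0,\dots,4$.

Write $\theta=(\alpha,b)$, where always $|\alpha|\le\alpha_0\le1$ and $0\le b\le M$. Constants $C$ depend only on $\omega,\kappa,\bar g,R,h,M$ and the $C^4$ norms of $f_1,f_2,g_1$. We decrease $\alpha_0$ finitely many times.

\paragraph{Step 1: two symbols.}
The operator $P_\alpha$ multiplies $e^{ikx}$ by
\[
p(k)=(1+\alpha k)^2-i\omega\alpha^2k .
\]
If $|\alpha k|\le\frac12$, then $\Re p(k)\ge\frac14$. Otherwise $|\Im p(k)|\ge\omega|\alpha|/2\ge\omega/(4|k|)$. Hence $p$ never vanishes, and
\begin{equation}\label{P}
\|\alpha^2P_\alpha^{-1}w\|_j\le C|\alpha|\,\|w\|_j,\qquad
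\|P_\alpha^{-1}w\|_j\le C\|w\|_{j+1}.
\end{equation}

The operator on the left of \eqref{v} multiplies $e^{ikx}$ by
\[
q(k)=\mu+b(\alpha^2k^2+2\alpha k)-i\omega k .
\]
Let $|\Im\mu|\le h$ and put $c=\omega-h/\kappa>0$. Taking imaginary parts gives
\begin{equation}\label{q}
|q(k)|\ge\omega|k|-h\ge c|k|\qquad(k\in\kappa\mathbb Z,\ k\ne0).
\end{equation}
Define $G_{\mu,\theta}w=\sum_{k\neq0}q(k)^{-1}w_ke^{ikx}$. Comparing Fourier coefficients shows that \eqref{v} is equivalent to
\begin{equation}\label{split}
\mu\mean v=\mean{g_1u},\qquad v=\mean v+G_{\mu,\theta}(g_1u).
\end{equation}
If $\tilde q$ corresponds to a second such pair $(\tilde\mu,\tilde\theta)$, then for $k\ne0$ we have $|q-\tilde q|\le Ck^2(|\mu-\tilde\mu|+|\theta-\tilde\theta|)$ and $|q\tilde q|\ge c^2k^2$. So, in the operator norm of each $H^j$,
\begin{equation}\label{G}
\|G_{\mu,\theta}\|\le C,\qquad
\|G_{\mu,\theta}-G_{\tilde\mu,\tilde\theta}\|\le C\big(|\mu-\tilde\mu|+|\theta-\tilde\theta|\big).
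\end{equation}

\paragraph{Step 2: the contraction, and (a).}
Let $\mathcal B$ be the closed ball in $H^4$ with center $0$ and radius $h/(1+\sup|g_1|)$. Guided by \eqref{split} with $\mean v=1$, define for $u\in\mathcal B$
\begin{equation}\label{def}
\begin{gathered}
m(u)=\mean{g_1u},\qquad V_\theta(u)=1+G_{m(u),\theta}(g_1u),\\
F_\theta(u)=\big(f_1-\bar g+b-m(u)\big)u+f_2V_\theta(u).
\end{gathered}
\end{equation}
This makes sense because $|m(u)|\le h$. By \eqref{G}, every factor in these formulas is bounded and Lipschitz in $(u,\theta)$ when functions are measured in $H^j$. Thus, for $u,\tilde u\in\mathcal B$ and $j=0,\dots,4$,
\begin{equation}\label{F}
F_\theta(0)=f_2,\qquad
\|F_\theta(u)-F_{\tilde\theta}(\tilde u)\|_j\le C\big(\|u-\tilde u\|_j+|\theta-\tilde\theta|\big).
\end{equation}
In particular $\|F_\theta(u)\|_4\le C$. By \eqref{P}, the map $u\mapsto\alpha^2P_\alpha^{-1}F_\theta(u)$ has size and Lipschitz constant at most $C|\alpha|$ in $H^4$. For small $\alpha_0$ it is therefore a contraction of $\mathcal B$. Its unique fixed point $u=u_\theta$ satisfies, by the two bounds in \eqref{P},
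\begin{equation}\label{fix}
P_\alpha u=\alpha^2F_\theta(u),\qquad \|u\|_4\le C|\alpha|,\qquad \|u\|_3\le C\alpha^2 .
\end{equation}
Set $\mu_*(\theta)=\mean{g_1u_\theta}$. The pair $(u_\theta,V_\theta(u_\theta))$ solves \eqref{u} and \eqref{split} with $\mu=\mu_*(\theta)$, and its second component has mean $1$. So $\lambda_*(\theta)$ is an eigenvalue.

Conversely, let $(u,v)\neq0$ be a periodic solution with $\lambda\in\Lambda_{R,h}$. The differential equations show that $u,v\in C^4$. By \eqref{u} and \eqref{P}, and then \eqref{split} and \eqref{G},
\[
\|u\|_4\le C|\alpha|\big(\|u\|_4+\|v\|_4\big),\qquad \|v\|_4\le|\mean v|+C\|u\|_4 .
\]
For small $\alpha_0$ these give $\|u\|_4\le C|\alpha|\,|\mean v|$. Thus $\mean v=0$ would force $u=v=0$, and we may normalize $\mean v=1$. Then $u\in\mathcal B$ for small $\alpha_0$, and \eqref{split} says that $\mu=m(u)$ and $v=V_\theta(u)$. By \eqref{u}, $u$ is the fixed point $u_\theta$. Hence $\lambda=\lambda_*(\theta)$, which proves (a).

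\paragraph{Step 3: the expansion (b).}
For $u=u_\theta$, write the equation in \eqref{fix} as
\[
u=\alpha^2f_2+2i\alpha u'+\rho,\qquad
\rho=\alpha^2\big(u''+\omega u'+F_\theta(u)-F_\theta(0)\big).
\]
By \eqref{F} and \eqref{fix},
\[
\|\rho\|_1\le C\alpha^2\|u\|_3\le C\alpha^4,\qquad \|\rho\|_2\le C\alpha^2\|u\|_4\le C|\alpha|^3 .
\]
Substituting the formula for $u$ into the term $2i\alpha u'$, we obtain
\begin{equation}\label{exp}
\|u-\alpha^2f_2-2i\alpha^3f_2'\|_1=\|\rho+2i\alpha\rho'-4\alpha^2u''\|_1\le C\alpha^4 .
\end{equation}
Since $\mu_*(\theta)=\mean{g_1u}$, this proves (b).

\paragraph{Step 4: the Lipschitz bound (c).}
Let $u=u_\theta$ and $\tilde u=u_{\tilde\theta}$. Subtracting their equations gives
\begin{gather*}
P_\alpha(u-\tilde u)=\alpha^2\big(F_\theta(u)-F_{\tilde\theta}(\tilde u)\big)+r,\\
r=2i(\alpha-\tilde\alpha)\tilde u'+(\alpha^2-\tilde\alpha^2)\big(\tilde u''+\omega\tilde u'+F_{\tilde\theta}(\tilde u)\big).
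\end{gather*}
Since $\|\tilde u\|_4\le C|\tilde\alpha|$, we have $\|r\|_1\le C(|\alpha|+|\tilde\alpha|)|\alpha-\tilde\alpha|$. By \eqref{P} and \eqref{F} with $j=0$,
\[
\|u-\tilde u\|_0\le C|\alpha|\big(\|u-\tilde u\|_0+|\theta-\tilde\theta|\big)+C\|r\|_1 .
\]
For small $\alpha_0$ we absorb $C|\alpha|\,\|u-\tilde u\|_0$ into the left side. Since $\mu_*(\theta)-\mu_*(\tilde\theta)=\mean{g_1(u-\tilde u)}$, this proves (c). The proofs of Theorems A, \ref{t1} and \ref{t2} are complete. \qed

\section{Complements}\label{s:comp}

Nothing in this section is needed for the proofs above.

\paragraph{The corrections to the printed statements are forced.}
\begin{enumerate}
\item The point $\lambda_0^*(0)=\bar g$ lies in the rectangle only if $R>|\bar g|$. This is also assumed in \cite[Proposition 4.6]{DS}. For smaller $R$, Theorem~A(a) still identifies all eigenvalues in the rectangle.

\item Uniqueness in Theorem~\ref{t1} fails for $h\ge\omega\kappa$. If $f_2=0$ and $\delta=0$, then $(0,e^{ikx})$ is an eigenfunction with eigenvalue $\bar g+i\omega k$ for every $k\in\kappa\mathbb Z$ and every $\alpha$. Taller rectangles are nevertheless determined by the case $h=\omega\kappa/2$. Indeed, multiplication by $e^{-ikx}$ maps solutions of \eqref{evp} for $(\lambda,1/\alpha)$ to solutions for $(\lambda-i\omega k,\,1/\alpha+k)$.

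\item Fix a small $s<0$ and let $\delta\to0$. An eigenvalue tending to $\bar g-s^2/\omega$ would eventually lie in $\Lambda_{R,h}$. It would then equal $\lambda^*(s,\delta)$, which tends to $\bar g-s^2$. So the printed factor $1/\omega$ is correct only when $\omega=1$. The last display in the proof of \cite[Theorem 2]{DS} does not contain this factor.
\end{enumerate}

\paragraph{Eigenfunctions.}
Let $\delta=0$. Estimate \eqref{exp} gives $u=\alpha^2f_2+2i\alpha^3f_2'+O(\alpha^4)$ uniformly in $x$. Also $v=1+O(\alpha^2)$ uniformly, by \eqref{G} and \eqref{fix}. Both statements survive division by $v(0)$. With $v(0)=1$, integrating $\omega v'=\mu_*v-g_1u$ gives
\[
v(x)=1+\frac{\alpha^2}{\omega}\int_0^x(\lambda_2-f_2g_1)+\frac{2i\alpha^3}{\omega}\int_0^x(\lambda_3-f_2'g_1)+O(\alpha^4).
\]
This recovers, under the hypotheses of Theorem~\ref{t1}, the eigenfunction expansions in \cite[Proposition 4.6]{DS}.

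\paragraph{A non-constant coefficient.}
Dodson and Sandstede note that Theorem~\ref{t1} extends to a periodic coefficient in place of $\bar g$ \cite[Remark 3.1]{DS}. They leave the corresponding extension of Theorem~\ref{t2} open \cite[\S7]{DS}. Our contraction gives both. The formula for $\lambda_3$ acquires a term that is not recorded in their remark.

\begin{propB}
In \eqref{evp}, replace $\bar gv$ by $g_2v$, where $g_2$ is a real $2\pi/\kappa$-periodic $C^4$ function with mean $\bar g$. Put $\psi=(\bar g-g_2)/\omega$. Then Theorem~\ref{t1} holds with $\lambda_2=\mean{f_2g_1}$ and $\lambda_3=\mean{(f_2'+\psi f_2)g_1}$. The existence and asymptotics of $\lambda^*(s,\delta)$ in Theorem~\ref{t2} also remain valid.
\end{propB}

\begin{proof}
The function $\phi(x)=\exp\int_0^x\psi$ is periodic. Substitute $\phi v$ for $v$, divide the second equation by $\phi$, and rename $\phi f_2$ and $g_1/\phi$ as $f_2$ and $g_1$. The result is \eqref{u}--\eqref{v} with $g_1u+Ev$ on the right of \eqref{v}, where
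\[
Ev=\alpha b\big[2\alpha\psi v'+(2i\psi+\alpha\psi'+\alpha\psi^2)v\big],\qquad
\|Ev\|_3\le C|\alpha|b\,\|v\|_4 .
\]
Constants may now depend on $g_2$. If $\delta=0$, then $E=0$, and Theorem~\ref{t1} for the renamed coefficients is the first assertion.

For $0<b\le1$, introduce a second unknown $y$ and replace $g_1u$ by $g_1u+y$ in \eqref{def}. On a fixed closed ball about $0$ in $H^3\times H^3$, small enough that $|\mean{g_1u+y}|\le h$, consider the map
\[
(u,y)\longmapsto\big(\alpha^2P_\alpha^{-1}F_\theta(u,y),\ EV_\theta(u,y)\big).
\]
By \eqref{q}, the operator $G_{\mu,\theta}:H^3\to H^4$ is bounded and Lipschitz in $\mu$, uniformly in $\theta$. As in Step 2, the map therefore has size and Lipschitz constant $O(|\alpha|)$, and is a contraction of the ball for small $\alpha$. Its fixed point gives an eigenvalue $\bar g-b+\mean{g_1u+y}$.

The map moves the point $(u_\theta,0)$ by $\|EV_\theta(u_\theta)\|_3=O(|\alpha|b)$, so its fixed point lies within $O(|\alpha|b)$ of that point. The eigenvalue is thus $\lambda_*(\alpha,b)+O(|\alpha|b)$. Since $|\alpha|b\le|\alpha|\sqrt b=\sqrt\delta$, it has the asymptotics stated in Theorem~\ref{t2}.
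\end{proof}

\end{document}
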